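\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title{The stable reduction of the Drinfeld modular curve $X(\pi^2)$
from Artin--Schreier equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tsushima computed the stable reduction of the Lubin--Tate curve $\X(\pi^2)$ in
equal characteristic by successive blow-ups. We give a shorter proof. Up to
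symmetry, the curve is an Artin--Schreier cover of degree $q$ of a curve whose
geometry is evident, and one identity for the Moore determinant gives exact
equations for this cover. From them we read off all components, the widths of
all annuli, and the actions of inertia and of $\mathrm{SL}_2$.
\end{abstract}

\section{Introduction}

Let $F=\F_q((\pi))$ have characteristic $p$, and let $\bC$ be a completed
algebraic closure of $F$. The hard part of finding the stable model of a modular
curve of prime power level lies in the supersingular residue classes, which are
Lubin--Tate curves. One has to cut them into affinoids with good reduction and
open annuli.

Coleman and McMurdy \cite{CM} developed this method and applied it to $X_0(p^3)$.
Tsushima \cite{T} carried it out for the Lubin--Tate curve $\X(\pi^2)$ over $F$;
see also \cite{T2}, and \cite{IMT} for mixed characteristic. Imai and Tsushima
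treated level $K_1(\pi^n)$, by direct computation for $n\le2$ in \cite{IT1}, and
with a cohomological genus count for $n=3$ in \cite{IT2}. For odd $p$, Weinstein
\cite{W2} constructed semistable models at all levels, using perfectoid spaces
and non-abelian Lubin--Tate theory. His result describes the components up to
purely inseparable maps.

We reprove the result of \cite{T}. The curve $\X(\pi^2)$ is a finite cover of the
disc $v(u)>0$, where $v(\pi)=1$. Let $\X$ be any one of the $q(q-1)$ fibers of its
determinant map (subsection 2.1). Define affinoids in $\X$ by
\[
\bY_{2,2}:\ v(u)\ge\frac q{q+1},\qquad
\bZ_{1,1}:\ v(u)=\frac12,\qquad
\bY_{3,1}:\ v(u)=\frac1{q+1}.
\]

\begin{theorem}[Tsushima]\label{main}\leavevmode
\begin{enumerate}
\item The reduction of $\bY_{2,2}$ is
\[
x^qy-xy^q=1,\qquad Z^q=x^{q^3}y-xy^{q^3}.
\]
Its singular points are the $q(q^2-1)$ points with $y/x\in\F_{q^2}\setminus\F_q$.
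\item The space $\X\setminus\bY_{2,2}$ is a disjoint union of $q+1$ isomorphic
branches. In order of decreasing $v(u)$, each branch consists of
\begin{itemize}
\item an open annulus of width $1/(2q^4(q+1))$;
\item a component of $\bZ_{1,1}$, with reduction $W^q=t^{q^2-1}+t^{1-q^2}$,
which is singular exactly where $t^{2(q^2-1)}=1$;
\item an open annulus of width $1/(2q^4(q+1))$;
\item a component of $\bY_{3,1}$, with reduction $s^qt-st^q=1$;
\item $q$ disjoint open annuli of width $1/(q^3(q^2-1))$.
\end{itemize}
\item Each singular residue class of $\bY_{2,2}$ consists of an affinoid with
reduction $z^q-z=t^{q+1}$ and an open annulus of width $1/(q^3(q+1))$.
\item Let $p$ be odd. Each singular residue class of $\bZ_{1,1}$ consists of an
affinoid with reduction $z^q-z=t^2$ and an open annulus of width $1/(4q^4)$.
All these pieces together define a stable covering of $\X$.
\end{enumerate}
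\end{theorem}

The group actions are given in Corollary \ref{action}, and the intersection
multiplicities in subsection 5.3. Parts 1--3 hold for every $p$. The hypothesis
in part 4 is not stated in \cite{T}, but it is necessary. For $p=2$ a component of
$\bZ_{1,1}$ has $q^2-1$ singular residue classes rather than $2(q^2-1)$, and
$z^q-z=t^2$ is an affine line, which cannot give a terminal component of a stable
curve. We do not resolve those classes for $p=2$; see \cite{IT2} for the
analogous problem at level $K_1(\pi^3)$.

In \cite{T} the curve is divided according to the valuations of four torsion
points, and the regions are treated by separate chains of substitutions, each
with its own error bounds. Here symmetry leaves only $\bY_{2,2}$ and one branch,
and these are Artin--Schreier covers of an affinoid with good reduction and of an
annulus. We write down five generators of this cover, each satisfying an exact
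equation. Apart from comparisons of leading terms, there is a single error bound,
\eqref{est}. We use no cohomology, no genus formula and no semistable reduction
theorem. The proof also covers the annuli in parts 3 and 4, whose widths are
listed in \cite{T} without a separate argument.

Several ingredients come from earlier work. The determinant map is Weinstein's
\cite{W1}. Our function $Z$ is, up to an affine change, the parameter used for
$\bY_{2,2}$ in \cite{T}. The annulus in subsection 3.1 appears in \cite{IT1} and
\cite[Proposition 3.1]{IT2}. Looking for new components in small discs around
special points follows \cite{CM2} and \cite{W2}. The lemmas of subsection 2.2 are
variants of standard facts; for Newton polygon arguments like that of Lemma
\ref{cusp}, see \cite{AW}.

\begin{notation}
All rigid spaces are over $\bC$, and a bar denotes canonical reduction. The
annulus $r_1<v(T)<r_2$ has width $r_2-r_1$. A function is \emph{small} if its
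absolute value is less than $1$ at every point. We write $f\equiv g$ if $f-g$ is
small, and $f\sim g$ if $f=(1+h)g$ with $h$ small. For units, $f^q\sim g^q$
implies $f\sim g$. We put $\wp(z)=z^q-z$.
\end{notation}

\section{Preliminaries}

\subsection{The universal deformation and determinants}

The universal formal $\cO_F$-module of height two over the disc $v(u)>0$ is the
additive group, with $\F_q$ acting by scalars and
\[
[\pi](X)=X^{q^2}+uX^q+\pi X .
\]
The curve $\X(\pi^2)$ is the finite \'etale cover of this disc which classifies
the $\cO_F/\pi^2$-bases $(X_2,Y_2)$ of the $\pi^2$-torsion \cite[\S2]{W1}. Put
$X_1=[\pi](X_2)$ and $Y_1=[\pi](Y_2)$.

The Moore determinant $\mu(P,Q)=P^qQ-PQ^q$ vanishes exactly when $P,Q$ are
dependent over $\F_q$. Expanding both sides gives
\begin{equation}\label{moore}
\mu(P,Q)^q-\pi\mu(P,Q)=[\pi](P)\,Q^q-P^q\,[\pi](Q).
\end{equation}
Put $\mu_1=\mu(X_1,Y_1)$ and $\mu_2=\mu(X_2,Y_1)+\mu(X_1,Y_2)$. By \eqref{moore},
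we have $\mu_1^{q-1}=\pi$ and $\pi\mu_2-\mu_2^q=\mu_1$. Fix constants with
\[
\pi_1^{q-1}=\pi,\qquad \pi\pi_2-\pi_2^q=\pi_1,\qquad \pi\pi_3-\pi_3^q=\pi_2,
\]
and let $\X$ be the locus $\mu_2=\pi_2$. On it, $\mu_1=\pi_1$. A change of basis
of determinant $d_0+d_1\pi$, with $d_i\in\F_q$, takes $\mu_2$ to
$d_0\mu_2+d_1\mu_1$. So $\X$ is a torsor over the disc under
$G=\mathrm{SL}_2(\cO_F/\pi^2)$.

\subsection{Annuli and Artin--Schreier covers}

\begin{lemma}\label{ann}
Let $S\to A$ be a finite \'etale cover of degree $d$ of an open annulus of width
$r$ with coordinate $T$. Suppose that a function $z$ on $S$ satisfies
$|z|^d=|\lambda T^m|$, where $\lambda\in\bC^\times$ and $\gcd(m,d)=1$. Then $S$ is
an open annulus of width $r/d$. If $m=1$, then $z$ is a coordinate.
\end{lemma}

\begin{proof}
Replacing $z$ by a constant multiple of $z^iT^j$ with $im+jd=1$, we may assume
$|z|^d=|T|$. Let $z_0$ lie in the annulus $A'=\{z_0: z_0^d\in A\}$. Off the circle
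$|T|=|z_0|^d$, the norm of $z-z_0$ to $A$ has absolute value
$\max(|T|,|z_0|^d)$. By its Newton polygon this norm has exactly one zero, counted
with multiplicity, and hence so has $z-z_0$. Thus $z\colon S\to A'$ is bijective
and induces isomorphisms on completed local rings. A morphism of affinoids with
these two properties is an isomorphism \cite[7.3.3, 8.2.1]{BGR}. Apply this over
the closed subannuli of $A'$, whose preimages are affinoid because $S\to A$ is
finite.
\end{proof}

The $\F_q$-torsors $\wp(z)=f$ and $\wp(z)=g$ over a space $B$ are isomorphic if
and only if $f-g\in\wp(\cO(B))$. This holds when $f\equiv g$, since a small
function $h$ equals $\wp(-\sum_{i\ge0}h^{q^i})$. It also holds when $g=f^{q^n}$,
and then an isomorphism is
\begin{equation}\label{frob}
z\longmapsto z^{q^n}=z+f+f^q+\dots+f^{q^{n-1}}.
\end{equation}

Let $S\to B$ be an $\F_q$-torsor. We call a function $z$ on $S$ a
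\emph{generator} if there is a unit $e$ on $B$ such that each $\theta\in\F_q$ acts
by $z\mapsto z+\theta e$. Then $f=z^q-e^{q-1}z$ is a function on $B$, and $S$ is
the torsor $\wp(z/e)=f/e^q$.

\begin{lemma}\label{red}
Let $B$ be a reduced affinoid curve with smooth irreducible reduction, and let $z$
be a generator with $|z|\le1$.
\begin{enumerate}
\item If $e=1$, then $\overline S$ is the cover $\wp(z)=\bar f$ of $\overline B$.
\item If $\bar z^q$ is a function on $\overline B$ with nonzero differential, then
$e$ is small and $\overline S$ is the cover $z^q=\bar f$. It is irreducible, and
singular exactly over the zeros of $d\bar f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case 2 the function $\bar z^q$ is invariant, so $\bar e=0$ and
$\bar f=\bar z^q$. As $\bar f$ is not a $p$-th power, the polynomial $z^q-\bar f$
is irreducible. In both cases, therefore, the norm
$\|\sum_{i<q}b_iz^i\|=\max_i|b_i|_{\sup}$ on $\cO(S)$ has a reduced residue ring,
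namely $\cO(\overline B)[z]/(z^q-\bar e^{q-1}z-\bar f)$. So this norm is
power-multiplicative, and hence is the supremum norm. The last assertion is the
Jacobian criterion.
\end{proof}

\begin{lemma}\label{cusp}
In case 2 of Lemma \ref{red}, consider a point of $\overline B$ where $d\bar f$
has order $m-1$. Identify its residue class with the disc $|T|<1$ by lifting a
local parameter. Suppose that over a disc $|T|\le|\varepsilon|$, with
$0<|\varepsilon|<1$, the torsor is isomorphic to $\wp(z)=(T/\varepsilon)^m$. Then
its part over $|\varepsilon|<|T|<1$ is an open annulus of width $v(\varepsilon)/q$.
\end{lemma}

\begin{proof}
Over $|T|<1$ the torsor is $\wp(z')=g$, where $g=f/e^q=\sum g_nT^n$. The series
$e/e(0)$ is a unit of $\cO_{\bC}[[T]]$. So $e(0)^qg$ has integral coefficients,
and the derivative of its reduction has order $m-1$. Hence $p\nmid m$ and
\begin{equation}\label{outer}
|g_m|>1,\qquad |g_n|\le|g_m|\quad\text{for all }n.
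\end{equation}
Choose $N$ with $|g_m\varepsilon^N|<1$. For $n=N,N-1,\dots,1$ in turn, replace
$g_nT^n$ by $g_n^{1/q}T^{n/q}$ if $q\mid n$. Then delete the constant term. This
preserves the torsor and \eqref{outer}. Now every term of $g$ of degree divisible
by $q$ is small on $|T|\le|\varepsilon|$.

On that disc $g-(T/\varepsilon)^m=\wp(h)$ for some $h$, and we may take $h(0)=0$.
If $h$ were not small, its last term of maximal norm would give $\wp(h)$ a term
which is not small and has degree divisible by $q$. So $h$ is small, and
$g\equiv(T/\varepsilon)^m$ on the disc.

Thus $g_mT^m$ dominates every other term of $g$ strictly at radius $|\varepsilon|$,
and weakly at radius $1$ by \eqref{outer}. It therefore dominates strictly in
between. There $|z'|^q=|T/\varepsilon|^m>1$, and Lemma \ref{ann} applies.
\end{proof}

\section{Subspaces of $\X(\pi^2)$ as Artin--Schreier covers}

Choose constants with
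\[
\beta^{q^2(q+1)}=\pi_1,\qquad \rho^{2q^3(q+1)}=\pi,\qquad
\gamma=\rho^{2(q^2-1)}=\pi^{(q-1)/q^3},
\]
and define functions on $\X$ by
\begin{gather*}
(x,y)=\beta^{-1}(X_2,Y_2),\qquad (x_1,y_1)=\beta^{-q^2}(X_1,Y_1),\qquad w=y_1/x_1,\\
a=\mu(X_2,X_1)/\pi_1,\qquad b=\mu(X_2,Y_1)/\pi_1,\qquad c=\mu(Y_2,Y_1)/\pi_1 .
\end{gather*}
The equation $\mu_1=\pi_1$ reads $x_1^qy_1-x_1y_1^q=1$. From this and
\eqref{moore} we get
\begin{gather}
\wp(w)=-x_1^{-(q+1)},\qquad \wp(1/w)=y_1^{-(q+1)},\label{w}\\
\wp(a)=x_1^{q+1}/\pi,\qquad \wp(b)=x_1y_1^q/\pi,\qquad \wp(c)=y_1^{q+1}/\pi.\label{abc}
\end{gather}

\subsection{A tower over an annulus}

Let $\X_1$ be the curve of pairs $(u,X_2)$. It is the quotient of $\X$ by the
substitutions $Y_2\mapsto Y_2+\theta'X_2+\theta X_1$ with $\theta,\theta'\in\F_q$.
Such a substitution adds $\theta'$ to $w$, and if $\theta'=0$ it adds $\theta$ to
$c$. So we have a tower of $\F_q$-torsors
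\[
\X\longrightarrow\bB\longrightarrow\X_1,
\]
with generators $c$ and $w$ respectively. Note that $a$ and $b$ are functions on
$\bB$.

The equation $[\pi](X_1)=0$ means
\begin{equation}\label{u}
u=-X_1^{q(q-1)}-\pi X_1^{1-q}.
\end{equation}
Hence $\X_1$ is finite \'etale of degree $q^2$ over the annulus
$0<v(X_1)<1/(q-1)$. Consider the part where $h=v(X_1)$ is less than $q/(q^2-1)$.
There $h<1$, and $v(u)>(1-1/q)h$ by \eqref{u}. So the Newton polygon of
$X_2^{q^2}+uX_2^q+\pi X_2=X_1$ gives $v(X_2)=h/q^2$, and then
\[
v(x^{q^2}/x_1-1)\ge\min\{v(u)-(1-1/q)h,\ 1-h\}>0 .
\]
Thus $x_1\sim x^{q^2}$, and by Lemma \ref{ann} \emph{this part of $\X_1$ is an
annulus with coordinate $x$}. In the same way, $y_1\sim y^{q^2}$ wherever
$v(Y_1)<q/(q^2-1)$.

We shall only use the subannulus $1\le|x|<|\beta|^{-1}$, that is,
$h\le1/(q^2-1)$. There $v(u)\ge q(q-1)h$, so the minimum above is at least
$\min\{(1-q^{-2})v(u),2/3\}$. In particular,
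\begin{equation}\label{est}
v(x^{q^2}/x_1-1)>1/3\qquad\text{if } |x_1|\ge1\text{ and }v(u)\ge1/2 .
\end{equation}

\subsection{The subspace $\bY_{2,2}$ and the branches}

By \eqref{u}, the space $\bY_{2,2}$ is the locus $|x_1|=1$, and likewise the locus
$|y_1|=1$. It is a torsor over the part $\bB_0$ of $\bB$ above the circle $|x|=1$.

Outside $\bY_{2,2}$, the Newton polygon of $[\pi]$ shows that the $\pi$-torsion
points of valuation greater than $1/(q^2-1)$ form an $\F_q$-line. The position of
this line relative to $(X_1,Y_1)$ divides $\X\setminus\bY_{2,2}$ into $q+1$ open
and closed \emph{branches}, which $G$ permutes transitively. So it suffices to
study the branch $\bE$ on which $Y_1$ spans the line.

Over $|x|>1$ the function $\wp(w)$ is small, so $\bB$ splits into $q$ sheets. The
branch $\bE$ is the preimage of the sheet $|w|<1$. Hence $\bE$ is an
$\F_q$-torsor over the annulus $1<|x|<|\beta|^{-1}$. On $\bE$, equations \eqref{w}
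and \eqref{abc} give
\begin{equation}\label{E}
w\sim x^{-q^2(q+1)},\qquad y_1\sim x^{-q^3},\qquad \wp(c)\sim(\rho^2x)^{-q^3(q+1)} .
\end{equation}
Also $v(u)=q/(q+1)+q^3(q-1)v(x)$ by \eqref{u}. So $\bZ_{1,1}\cap\bE$ is the locus
$|\rho x|=1$, and $\bY_{3,1}\cap\bE$ is the locus $|\rho^2x|=1$.

\section{Reduction of the affinoids}

\subsection{The reduction of $\bY_{3,1}$}

On $\bY_{3,1}\cap\bE$ put $t=\rho^2x$. By \eqref{E} and Lemma \ref{red}, the
reduction is $\wp(c)=t^{-q^3(q+1)}$. By \eqref{frob} this is the curve
$\wp(c_0)=t^{-(q+1)}$, where $c=c_0^{q^3}$. Putting $s=tc_0$ gives the following.

\begin{proposition}\label{Y31}
The reduction of $\bY_{3,1}\cap\bE$ is $s^qt-st^q=1$.
\end{proposition}

In \cite{T} this curve is written $-X^qY^{q^2}+XY^{q^3}=1$. By \eqref{frob}, the
map $(X,Y)=(-s^{q^2},t)$ is an isomorphism between the two models.

\subsection{The reduction of $\bY_{2,2}$}

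Put $\Delta=\mu(X_2,Y_2)-\pi_3$. By \eqref{moore} and $\mu_2=\pi_2$,
\[
\Delta^q-\pi\Delta=X_1Y_2^q-X_2^qY_1+\pi_2=X_1^qY_2-X_2Y_1^q .
\]
Write $\Delta=\beta^{q+1}\gamma Z$ and $\pi_3=\beta^{q+1}\kappa$. Since
$\beta^{q^2-1}=\pi^{1/q^2}$, we obtain on all of $\X$
\begin{equation}\label{Z}
x^qy-xy^q=\kappa+\gamma Z,\qquad Z^q-\gamma^{q^2+1}Z=x_1^qy-xy_1^q .
\end{equation}
The function $Z$ is a generator of $\X\to\bB$, because $\theta$ adds
$\theta\mu(X_2,X_1)$ to $\Delta$, and $\mu(X_2,X_1)$ has no zeros.

On $\bY_{2,2}$ we have $x_1\equiv x^{q^2}$ and $y_1\equiv y^{q^2}$, so
$w\equiv\nu^{q^2}$ with $\nu=y/x$. By \eqref{w}, Lemma \ref{red} and \eqref{frob},
the reduction of $\bB_0$ is $\wp(\nu)=-x^{-(q+1)}$. This is the smooth irreducible
curve $x^qy-xy^q=1$. By \eqref{Z}, we have $|Z|\le1$ and
$Z^q\equiv x^{q^3}y-xy^{q^3}$.

On $\overline{\bB}_0$ we have $x\,d\nu=(\nu^q-\nu)\,dx$. So both $x$ and $\nu$ are
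\'etale coordinates, and
\[
d\bigl(x^{q^3}y-xy^{q^3}\bigr)=d\bigl(x^{q^3+1}(\nu-\nu^{q^3})\bigr)
=x^{q^3}(\nu-\nu^{q^2})^q\,dx .
\]
The function $\nu$ omits $\F_q$ and takes every other value $q+1$ times. Hence this
differential has $q(q^2-1)$ zeros, each of order $q$. Lemma \ref{red} now gives
the following.

\begin{proposition}\label{Y22}
The reduction of $\bY_{2,2}$ is $x^qy-xy^q=1$, $Z^q=x^{q^3}y-xy^{q^3}$. It is
singular exactly at the $q(q^2-1)$ points with $y/x\in\F_{q^2}\setminus\F_q$.
\end{proposition}

\subsection{The reduction of $\bZ_{1,1}$}

Since $x/x_1$ is a unit on $\bB$, another generator of $\X\to\bB$ is
\[
W=\rho^{-(q^2-1)/q}\bigl(xZ/x_1-\kappa^{1/q}\bigr).
\]
Take its $q$-th power, and eliminate $Z^q$ and $\kappa$ by \eqref{Z}. The result is
\[
\rho^{q^2-1}W^q=\gamma Z\,(1+\gamma^qx/x_1)^q+x\,(y-wx)^q .
\]
Consider the part $1<|x|<|\rho|^{-2}$ of $\bE$. By \eqref{E} we have
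$v(Y_1)<q/(q^2-1)$ there, so $y^{q^2}\sim y_1$ and $y\sim x^{-q}$. Then
$x_1^qy-xy_1^q\sim x^{q^3-q}$, and \eqref{Z} gives $Z\sim x^{q^2-1}$. Moreover
$\gamma^qx/x_1$ and $wx/y$ are small. With $t=\rho x$, we conclude that
\begin{equation}\label{W}
W^q=(1+h_1)\,t^{q^2-1}+(1+h_2)\,t^{1-q^2}\qquad\text{for }|\rho|<|t|<|\rho|^{-1},
\end{equation}
where $h_1$ and $h_2$ are small. The differential of $t^{q^2-1}+t^{1-q^2}$ is
$(1-t^{2(q^2-1)})\,t^{-q^2}dt$, and its zeros are simple if $p$ is odd. We apply
Lemma \ref{red} over the circle $|t|=1$.

\begin{proposition}\label{Z11}
The reduction of $\bZ_{1,1}\cap\bE$ is $W^q=t^{q^2-1}+t^{1-q^2}$. It is singular
exactly where $t^{2(q^2-1)}=1$.
\end{proposition}

\subsection{The singular residue classes}

A singular residue class of $\bY_{2,2}$ or of $\bZ_{1,1}\cap\bE$ is the preimage of
a residue disc $R\subset\bB$. For a point $P\in R$, to be chosen below, put
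\[
T=x/x(P)-1,\qquad T_1=x_1/x_1(P)-1 .
\]
Then $T$ is a coordinate on $R$, and $v(T_1-T^{q^2})>1/3$ by \eqref{est}. So for a
constant $C$ with $-1/3\le v(C)<0$,
\begin{equation}\label{T}
CT_1\equiv(T/\varepsilon)^{q^2},\qquad\text{where }\varepsilon=C^{-1/q^2}.
\end{equation}
The function $w-w(P)$ is small on $R$, so \eqref{w} gives
\begin{equation}\label{dw}
w-w(P)\sim-\wp\bigl(w-w(P)\bigr)=x_1^{-(q+1)}-x_1(P)^{-(q+1)}\sim-x_1(P)^{-(q+1)}T_1 .
\end{equation}

\medskip\noindent\emph{The case of $\bY_{2,2}$.}
The nonconstant function $\bar w$ takes a value $\zeta\in\F_{q^2}\setminus\F_q$ at
the singular point. By Weierstrass preparation we can choose $P$ with $w(P)=\zeta$.
Choose constants with $\wp(z_0)=\zeta^q/\pi$ and $\lambda^{q+1}=\pi\pi_1$, and put
\[
z=c-(\zeta+\zeta^q)\,b+\zeta^{q+1}a-z_0,\qquad \tau=(Y_1-\zeta X_1)/\lambda .
\]
The coefficients of $a$ and $b$ lie in $\F_q$. So \eqref{abc} and
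$x_1^qy_1=1+x_1y_1^q$ give
\[
\wp(z)=(y_1-\zeta x_1)^{q+1}/\pi=\tau^{q+1}.
\]
By \eqref{dw}, we have $\tau=X_1(w-\zeta)/\lambda\sim CT_1$ with $v(C)=-1/(q+1)$.
Hence \eqref{T} gives $\tau\equiv(T/\varepsilon)^{q^2}$ on the disc
$|T|\le|\varepsilon|$, where $v(\varepsilon)=1/(q^2(q+1))$.

\medskip\noindent\emph{The case of $\bZ_{1,1}\cap\bE$, for $p$ odd.}
Put $\eta=y_1^{q+1}$. By \eqref{E}, we have $\eta^2/\pi\equiv t^{-2q^3(q+1)}$, whose
reduction takes a value $\zeta\in\F_q^\times$ at the singular point. As before, we
can choose $P$ so that $\eta_0=\eta(P)$ satisfies $\eta_0^2=\zeta\pi$. Choose
constants with $\wp(z_0)=2\eta_0/\pi$ and $\lambda^{-2}=\zeta\eta_0$, and put
\[
z=c+\zeta/w-z_0,\qquad \tau=(1/\eta-1/\eta_0)/\lambda .
\]
By \eqref{w} and \eqref{abc},
\[
\wp(z)=\frac{\eta}{\pi}+\frac{\zeta}{\eta}-\frac{2\eta_0}{\pi}
=\frac{(\eta-\eta_0)^2}{\pi\eta}=\frac{\eta}{\eta_0}\,\tau^2\sim\tau^2 .
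\]
Moreover $\lambda\tau=\wp(\delta)$, where $\delta=1/w-1/w(P)$. By \eqref{dw} and
\eqref{E}, we have $\delta\sim T_1/w(P)$. Since $v(w)=1/(2q)$ and
$v(\lambda)=-1/4$, this says $\lambda^{-1/q}\delta\sim CT_1$ with $v(C)=-1/(4q)$.
Take $\varepsilon$ as in \eqref{T}, so that $v(\varepsilon)=1/(4q^3)$. On the disc
$|T|\le|\varepsilon|$ we get $|\delta|\le|\lambda|^{1/q}<|\lambda|$, and so
$\tau\equiv\delta^q/\lambda\equiv(T/\varepsilon)^{q^3}$.

\medskip
Put $(m,n)=(q+1,2)$ in the first case and $(m,n)=(2,3)$ in the second. In both
cases $z-c$ is a function on $\bB$, so $z$ is a generator with $e=1$. Over
$|T|\le|\varepsilon|$ we have shown $\wp(z)\equiv(T/\varepsilon)^{mq^n}$. By
\eqref{frob}, the torsor over this disc is isomorphic to
$\wp(z')=(T/\varepsilon)^m$. The differentials in subsections 4.2 and 4.3 vanish to
order $m-1$. So Lemmas \ref{red} and \ref{cusp} give the following.

\begin{proposition}\label{tails}
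Each singular residue class of $\bY_{2,2}$ consists of an affinoid with reduction
$z^q-z=t^{q+1}$ and an open annulus of width $1/(q^3(q+1))$. For odd $p$, each
singular residue class of $\bZ_{1,1}$ consists of an affinoid with reduction
$z^q-z=t^2$ and an open annulus of width $1/(4q^4)$.
\end{proposition}

We call these affinoids the \emph{tails}. On the reduction of a tail, the functions
$z$ and $\tau$ defined above are the $q^n$-th powers of the coordinates $z'$ and
$T/\varepsilon$. In particular, they separate points.

\subsection{Actions of $\mathrm{SL}_2$ and of inertia}

Let $g=(g_{ij}+h_{ij}\pi)\in G$, with $g_{ij},h_{ij}\in\F_q$, act by
$(X_2,Y_2)\mapsto(X_2,Y_2)g$. It stabilizes $\bE$ if and only if $g_{12}=0$. We
carry coordinates from $\bE$ to the other branches by fixed coset representatives,
so that the action on the branches is determined by that of this stabilizer.

Let $\sigma$ be an element of the inertia group of $F$ which fixes $\pi_2$. It acts
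on the reductions by $\overline Q\mapsto\overline{\sigma Q}$; the formulas in
\cite{T} describe the inverse map. For $\alpha\in\bC^\times$, let $\chi_\alpha$ be
the reduction of $\sigma(\alpha)/\alpha$.

\begin{corollary}\label{action}
The actions on the reductions are as follows, where $g_{12}=0$ in the last two
rows.
\[
\begin{array}{c|c|c|c}
 &\text{point}&\text{image under }g&\text{image under }\sigma\\ \hline
\bY_{2,2}&(x,y,Z)&(g_{11}x+g_{21}y,\ g_{12}x+g_{22}y,\ Z)&(\chi_\beta x,\chi_\beta y,Z)\\
\bZ_{1,1}\cap\bE&(t,W)&(g_{11}t,\ W)&(\chi_{\beta/\rho}\,t,\ W)\\
\bY_{3,1}\cap\bE&(s,t)&(g_{22}s+h_{12}t,\ g_{11}t)&\chi_{\beta/\rho^2}\cdot(s,t)
\end{array}
\]
If $g$ stabilizes a tail of $\bY_{2,2}$, respectively of $\bZ_{1,1}\cap\bE$, then it
fixes $\tau$ and adds to $z$ the constant
\[
h_{12}-(\zeta+\zeta^q)h_{11}-\zeta^{q+1}h_{21},\qquad\text{respectively}\qquad
h_{12}+\zeta g_{21}.
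\]
The element $\sigma$ maps the tail over $R$ to the tail over $\sigma R$ by
\[
(z,\tau)\mapsto(z+\sigma z_0-z_0,\ \chi_\lambda\tau),
\]
where the same constants are used for both tails.
\end{corollary}

\begin{proof}
On the reductions, $x^{q^2}$ and $t^{q^2}$ come from constant multiples of $X_1$,
and $y^{q^2}$ from one of $Y_1$. As $|Y_1|<|X_1|$ on $\bE$, this gives their images.
The images of $Z$ and $W$ are determined by their $q$-th powers. Here
$\chi_\beta^{q+1}=1$, and $\chi_{\beta/\rho}=\pm1$ because
$(\beta/\rho)^{2q^3}/\pi_1$ is a root of unity. Next, $(s/t)^{q^3}=\bar c$. The
function $c$ commutes with $\sigma$, and $g$ takes it to $g_{22}^2c+g_{22}h_{12}$
when $g_{12}=0$. This proves the table.

By the table, the stabilizer of a tail of $\bY_{2,2}$ is given by $(g_{ij})=1$. It
fixes $X_1,Y_1$ and adds $(-h_{21},h_{11},h_{12})$ to $(a,b,c)$. The stabilizer of
a tail of $\bZ_{1,1}\cap\bE$ is given by $g_{12}=0$ and $g_{11}=g_{22}=1$. It fixes
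$\eta$ and adds $(h_{12},g_{21})$ to $(c,1/w)$.

Finally, $\sigma$ fixes $\zeta$. In the second case it also fixes $\eta_0$, since
$\eta_0^2=\zeta\pi_1^{q-1}$ and $q$ is odd. So the functions $z+z_0$ and
$\lambda\tau$ commute with $\sigma$, which gives the last formula.
\end{proof}

\section{Analysis of the whole space $\X(\pi^2)$}

\subsection{The annuli in a branch}

\begin{proposition}\label{annuli}
The parts $1<|x|<|\rho|^{-1}$ and $|\rho|^{-1}<|x|<|\rho|^{-2}$ of $\bE$ are open
annuli of width $1/(2q^4(q+1))$. The part $|x|>|\rho|^{-2}$ is a disjoint union of
$q$ open annuli of width $1/(q^3(q^2-1))$.
\end{proposition}

\begin{proof}
On the first two parts, \eqref{W} gives $|W|^q=|t|^{1-q^2}$ and $|W|^q=|t|^{q^2-1}$
respectively. By Lemma \ref{ann} they are annuli of width $v(\rho)/q$. On the third
part $\wp(c)$ is small by \eqref{E}. So the torsor splits into $q$ copies of its
base, which has width $v(\beta)-2v(\rho)=1/(q^3(q^2-1))$.
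\end{proof}

\subsection{The stable covering}

From now on $p$ is odd. Consider the following open subspaces of $\X$:
\begin{itemize}
\item the locus $v(u)>1/2$, with its tails removed;
\item in each branch, the locus $1/(q+1)<v(u)<q/(q+1)$, with its tails removed;
\item in each branch, the locus $v(u)<1/2$;
\item the singular residue classes of $\bY_{2,2}$ and of $\bZ_{1,1}$.
\end{itemize}

\begin{proposition}\label{cover}
These subspaces form a stable covering of $\X$ in the sense of
\cite[Section 2]{CM}.
\end{proposition}

\begin{proof}
The covering is admissible. Indeed, we first cover the $u$-disc by three
overlapping intervals of $v(u)$, and then refine by the preimages of open residue
discs in $\bB$ and of the complements of closed discs inside them.

Each member contains an affinoid with smooth irreducible reduction. In the order of
the list, it is $\bY_{2,2}$ without its singular classes, a component of $\bZ_{1,1}$
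without its singular classes, a component of $\bY_{3,1}$, or a tail. By Propositions
\ref{tails} and \ref{annuli}, the rest of the member is a disjoint union of open
annuli. Since our covers are finite and \'etale, each annulus adjoins the affinoids
which lie over the ends of its image. The numbers of annuli are
\[
(q+1)+q(q^2-1),\qquad 2+2(q^2-1),\qquad 1+q,\qquad 1,
\]
one for each point at infinity of the reduction. So each member is a basic wide
open space.

Two distinct members are disjoint or meet in one of these annuli, and no three
meet. The reductions have genus $q(q-1)/2$ or $(q-1)/2$, except for those coming
from $\bZ_{1,1}$. These have genus $0$ and adjoin $2q^2\ge3$ annuli. So the
covering is stable.
\end{proof}

Propositions \ref{Y31}--\ref{tails}, \ref{annuli} and \ref{cover} together prove
Theorem \ref{main}.

\subsection{Intersection multiplicities}

The dual graph of the covering is a tree. Its $q(q+1)$ outermost annuli are the
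ends of $\X$. In a Drinfeld modular curve they lead to the Igusa curves, which lie
outside $\X$, and we label them Ig as in \cite{T}. Over an extension of $F$ of
ramification index $e$, a node whose annulus has width $r$ has multiplicity $er$.
With the normalization $e=q^4(q^2-1)$ of \cite{T}, our widths give the following
table.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Components & Width & Multiplicity\\ \hline
Ig and $\bY_{3,1}$ & $1/(q^3(q^2-1))$ & $q$\\
$\bY_{3,1}$ and $\bZ_{1,1}$ & $1/(2q^4(q+1))$ & $(q-1)/2$\\
$\bZ_{1,1}$ and $\bY_{2,2}$ & $1/(2q^4(q+1))$ & $(q-1)/2$\\
$\bZ_{1,1}$ and a tail & $1/(4q^4)$ & $(q^2-1)/4$\\
$\bY_{2,2}$ and a tail & $1/(q^3(q+1))$ & $q(q-1)$\\ \hline
\end{tabular}
\end{center}
This agrees with \cite[Table 1]{T}, where the last width is misprinted with $p+1$
for $q+1$.

\end{document}
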